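\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Esp}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Var}{Var}
\newcommand{\mX}{\mathcal X}
\newcommand{\sX}{\widetilde{\mathcal X}^{\Delta}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\rd}{\mathrm d}
\newcommand{\law}{\mathrm{law}}
\newcommand{\indic}[1]{\mathbf 1_{\{#1\}}}

\title[The Optimal Rate of the STMCA]{The Optimal Convergence Exponent for Space-Time Markov Chains on Metric Graphs}
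\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the convergence exponent of the Space-Time Markov Chain Approximation (STMCA) of a general diffusion that is on natural scale on the edges of a finite metric graph. Under the usual growth condition, and for every $p\ge1$, the path-space $p$-Wasserstein error on a subdivision of thinness $h$ is at most $h^{1/2}$ times a fixed power of $\log(1/h)$. The exponents known so far were those below $\frac14\wedge\frac1p$. The speed measures need no smoothness, sticky vertices and absorbing endpoints are allowed, and no symmetry is required of the subdivision. No diffusion of this class admits an exponent above $\frac12$ over all subdivisions, and a logarithmic factor is necessary for Brownian motion. On adapted subdivisions, every rate below $1$ in the maximum cell size follows. The proof replaces the embedding coupling by a transport on path space, in which errors of the clock are absorbed by growing and shrinking loops at all time scales.
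\end{abstract}

\maketitle

\section{Introduction}

A general diffusion on a metric graph, in the sense of Freidlin and Wentzell~\cite{FW}, is specified by a scale function and a speed measure on each edge, together with a transmission condition at each vertex. The speed measures may have atoms or singular parts, and the vertices may be sticky. Such a process need not solve a classical stochastic differential equation, so it has to be simulated by schemes built directly from these data.

The following results are available for such schemes. Here $h$ denotes the time step or, for grid-based schemes, the thinness of the grid, which controls the mean duration of a step.
\begin{enumerate}
\item The EMCEL scheme on an interval converges in the path-space $p$-Wasserstein distance with every exponent below $\frac14$; see Ankirchner, Kruse and Urusov~\cite{AKU}.
\item The Space-Time Markov Chain Approximation (STMCA) on an interval converges with every exponent below $\frac14\wedge\frac1p$; see Anagnostakis, Lejay and Villemonais~\cite{ALV}.
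\item Anagnostakis~\cite[Theorems~2.13 and~2.16]{A} obtains the same exponents for the STMCA on a finite metric graph, provided the subdivision is nearly symmetric at the vertices.
\item Basti, Berry and Camilli~\cite{BBC} prove weak convergence of a chain with fixed time step to sticky diffusions on a star-graph.
\end{enumerate}

The three rates come from embedding the chain in the diffusion. The embedding times deviate from the clock of the scheme by about $h^{1/2}$, which produces a spatial error of about $h^{1/4}$. An example in~\cite{AKU} shows that this loss is inherent in the embedding. Couplings that are not adapted can do better. Those of Koml\'os, Major and Tusn\'ady~\cite{KMT} give $h^{1/2}\log(1/h)$ for the simple random walk, and related constructions for stochastic differential equations appear in~\cite{AJK,KKM}. They rely on independent increments or on estimates of transition densities, which are not available for a general speed measure.

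We prove that the STMCA nevertheless attains the Koml\'os--Major--Tusn\'ady exponent in the whole setting of~\cite{A}. Its error is $O(h^{1/2}\log^{48}(1/h))$ for every $p$, with or without absorption, and the symmetry assumption can be dropped. Lower bounds show that the exponents valid in this generality are exactly those below $\frac12$.

The proof regards the diffusion as the STMCA with a centered noise added to its clock, and switches this noise on gradually. Centered noise perturbs the law of a smoothly distributed duration only at second order. Noise created at a given time can therefore be handed on to later and later pieces of the path, of geometrically increasing durations, at a cost of $h$ times a power of $\log(1/h)$ per scale. The main task is to find, for an arbitrary speed measure, pieces whose duration can be varied widely through a sequence of small modifications. We obtain them by growing Brownian excursions at their tips.

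Several ingredients are borrowed. The Green formulas and the embedding are from~\cite{A}, and the use of dyadic scales goes back to~\cite{KMT}. We apply Sakhanenko's theorem~\cite{Sak} after conditioning, as in~\cite{BLW}, and split off a regular component of a law in the manner of~\cite{Num}. The nested coupling of excursions is a form of the growth of Brownian trees by height due to Curien, Fleurat and Twigt~\cite{CFT}; what we add is a bound on its speed for an arbitrary clock. The final integration step is a jump version of the superposition principle for continuity equations~\cite[Chapter~8]{AGS}.

\subsection*{Paper Outline}
Section~\ref{sec_setting} fixes the setting and states the results. Sections~\ref{sec_transition} and~\ref{sec_regularity} contain estimates on transition times and on the paths of the diffusion. Section~\ref{sec_clock} states a comparison theorem for finite chains with a perturbed clock. Section~\ref{sec_pieces} constructs the pieces of adjustable duration, and Section~\ref{sec_transport} uses them to prove the comparison theorem, with the help of a Gaussian lemma from Appendix~\ref{app_gauss}. Section~\ref{sec_proof} deduces the main theorem and proves the lower bounds.

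\section{Framework and main results}\label{sec_setting}

\subsection{General diffusions on metric graphs}

The setting is that of~\cite[Section~2]{A}. Let $\Gamma=(V,E)$ be a connected metric graph with finitely many edges, possibly infinite in length, no self-loops, and geodesic distance $d$. For $x\in\Gamma$, let $|x|$ be the edge coordinate of $x$ if it lies on an infinite edge, and $0$ otherwise.

Let $\mX$ be a general diffusion on $\Gamma$, without killing, that is on \emph{natural scale on edges} (NSE). On the edge $e$ its generator is $\mathrm L=\frac12\mathrm D_{m_e}\mathrm D_x$, where the speed measure $m_e$ is locally finite. A finite, possibly empty, set $\mA$ of vertices of degree one is absorbing. Near any other vertex $v$ the speed measures are finite, and the outward derivatives satisfy
\[
\sum_{e\in E(v)}\beta^v_e f_e'(v)=\rho_v\,\mathrm Lf(v),\qquad
\beta_e^v>0,\quad \sum_{e\in E(v)}\beta_e^v=1,\quad\rho_v\ge0 .
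\]
Edge ends that are not vertices are natural boundaries. We put $\beta_*=\frac12\wedge\min_{v,e}\beta^v_e$ and fix a starting point $x_0\notin\mA$.

\subsection{Subdivisions and the STMCA}

A subdivision $\Delta$ is given by a set $V_\Delta\supset V$ of \emph{nodes}, which cut the edges into closed \emph{segments}. It is \emph{admissible} if every edge has an interior node and the nodes accumulate at every natural boundary, finite or infinite, and nowhere else. The \emph{cell} $U_x$ of a node $x\notin\mA$ consists of $x$ and the interiors of the adjacent segments. For a cell $U=(a,b)$ inside an edge $e$, put
\[
|U|_{\mX}=(b-a)\,m_e(U),\qquad
\Theta(U)=2\int_U\frac{(y-a)(b-y)}{b-a}\,m_e(\rd y).
\]
For a cell centered at a vertex $v$, with arms of lengths $r_e$ in outward coordinates, put
\[
|U|_{\mX}=\Theta(U)=\rho_v\sum_e\frac{r_e}{\beta^v_e}+\sum_e r_e\,m_e((0,r_e)).
\]
The \emph{thinness} $|\Delta|_{\mX}$ and the \emph{boundary-adapted thinness} $h^\partial_\Delta$ are the suprema over cells of $|U|_{\mX}$ and of $\Theta(U)$. Clearly $h_\Delta^\partial\le|\Delta|_{\mX}$.

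Let $\tau_0$ be the first time that $\mX$ is at a node, and $\tau_{k+1}$ the first time after $\tau_k$ that it is at a different node. For neighboring nodes $x\notin\mA$ and $y$, let $\ft_{x,y}$ be the mean exit time from $U_x$, started at $x$ and conditioned on exit at $y$. The \emph{STMCA} $\sX$ is the step process whose successive values have the law of the Markov chain $(\mX_{\tau_k})_{k\ge0}$ and which waits exactly $\ft_{x,y}$ before a jump from $x$ to $y$. It stops on reaching $\mA$.

\subsection{Main result (convergence rate)}

For $p\ge1$ and $T>0$, let $\mW^p_T(\law(\mX),\law(\sX))$ be the infimum, over all couplings, of the $L^p$ norm of $\sup_{t\le T}d(\mX_t,\sX_t)$. We keep the growth hypothesis of~\cite{A}.

\begin{condition}\label{cond_Lp}
For all $p\ge1$ and $T>0$ there is $c>0$ such that
\[
\|d(\mX_s,\mX_t)\|_{L^p(\Prob_x)}\le c\,(1+|x|)\sqrt{t-s},\qquad x\in\Gamma,\quad 0\le s\le t\le T .
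\]
\end{condition}

By~\cite[Proposition~5.3]{A}, it holds when $\mA=\emptyset$ and $m_e(\rd y)\ge k_1(1+k_2y^2)^{-1}\rd y$ on every edge, for some $k_1>0$ and $k_2\ge0$.

\begin{theorem}\label{thm_main}
Let $\mX$ be an NSE diffusion satisfying Condition~\ref{cond_Lp}. For all $p\ge1$ and $T>0$ there are $C,h_0>0$ such that
\begin{equation}\label{eq_main}
\mW^p_T(\law(\mX),\law(\sX))\le C\,h^{1/2}\log^{48}(1/h)
\end{equation}
for every $h\le h_0$ and every admissible subdivision with $h_\Delta^\partial\le h$. In particular, the left side is $O(|\Delta|_{\mX}^\alpha)$ for every $\alpha<\frac12$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm_lower}
Fix $T>0$.
\begin{enumerate}[label=(\roman*)]
\item For every $\mX$ as in Theorem~\ref{thm_main} there is $c>0$ such that the following holds for small $h$ and for either notion of thinness. Any admissible subdivision of thinness at most $h$ can be modified near one point so that its thinness is still at most $h$ and $\mW^1_T(\law(\mX),\law(\sX))\ge c\,h^{1/2}$.
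\item For Brownian motion on $\mathbb R$ started at $0$ and the grid $\delta\mathbb Z$, whose thinness is $4\delta^2$, there is $c>0$ such that $\mW^1_T(\law(\mX),\law(\sX))\ge c\,\delta\log(1/\delta)$ for small $\delta$.
\end{enumerate}
\end{theorem}

Let $|\Delta|$ denote the maximum cell size. The next statement is immediate from Theorem~\ref{thm_main}. It raises the threshold $\frac12\wedge\frac2p$ of~\cite[Section~6]{A} to $1$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm_main}, admissible subdivisions with $h^\partial_\Delta\le C_0|\Delta|^2$ satisfy
$\mW^p_T(\law(\mX),\law(\sX))=O\bigl(|\Delta|\log^{48}(1/|\Delta|)\bigr)$ as $|\Delta|\to0$.
\end{corollary}

\subsection{Conventions}
Replacing $h$ by $2h$, we assume that $2h_\Delta^\partial\le h$, and $h$ is always taken small enough. Put
\[
L=\log(1/h),\qquad u=hL^7,\qquad T'=2T+2,\qquad T''=2T'.
\]
The constants $c,C>0$ may change from line to line. They may depend on $\mX$, $x_0$, $T$ and $p$, but never on $h$, on $\Delta$, or on the auxiliary parameters introduced below. A quantity is \emph{negligible} if it is $O(h^q)$ for every $q$, with the same uniformity. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

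\section{On transition times}\label{sec_transition}

\subsection{Moment bounds}
We view each cell $U=U_x$ as a star with arms of lengths $r_e$, weights $\beta_e$ and stickiness $\rho$. If $x$ is not a vertex, there are two arms, $\beta_e=\frac12$, and $\rho$ is the speed mass of $\{x\}$. Put
\[
\kappa_x=\sum_e\frac{\beta_e}{r_e},\qquad \chi_x(e,y)=1-\frac y{r_e},\qquad \fm=\rho\,\delta_x+2\sum_e\beta_em_e,
\]
with $m_e$ restricted to the open arm, and let $\eta$ be the exit time from $U$. By~\cite[Section~3 and Appendix~B]{A}, the process started at $x$ exits through the arm $e$ with probability $\beta_e/(r_e\kappa_x)$, and
\[
\mathcal Rf(z):=\Esp_z\int_0^\eta f(\mX_t)\,\rd t=\int_UG(z,w)f(w)\,\fm(\rd w),
\]
where
\begin{equation}\label{eq_Green}
G\bigl((e,y),(e',y')\bigr)=\frac{\chi_x(e,y)\chi_x(e',y')}{\kappa_x}+\indic{e=e'}\frac{(y\wedge y')(r_e-y\vee y')}{\beta_er_e}.
\end{equation}
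If $x$ is not a vertex, the trace of $G$ equals $\Theta(U)$. At a vertex it is at most $2\Theta(U)$, because $G(w,w)\le r_e/\beta_e$ on the arm $e$. In both cases
\begin{equation}\label{eq_trace}
\int_UG(w,w)\,\fm(\rd w)\le h .
\end{equation}

\begin{lemma}\label{lem_moments}
We have $\Esp_z\eta^k\le k!\,h^k$ for all $z\in U$. If $\delta$ has the law of $\eta$ started at $x$ and conditioned on exit at $y$, then $\ft_{x,y}=\Esp\delta\le h$ and
\[
\Esp\delta^k\le k!\,h^{k-1}\ft_{x,y}\quad(k\ge1),\qquad
\Esp|\delta-\ft_{x,y}|^k\le k!\,h^{k-2}\Var\delta\quad(k\ge2).
\]
\end{lemma}

\begin{proof}
Let $v_k(z)=\Esp_z[\eta^k;\mX_\eta=y]$. The Markov property gives $v_k=k!\,\mathcal R^kv_0$. The function $G(\cdot,w)$ is harmonic off $w$ and vanishes on $\partial U$, so $G(z,w)/G(w,w)$ is the probability of reaching $w$ from $z$ before time $\eta$. By the strong Markov property,
\[
G(z,w)v_0(w)\le G(w,w)v_0(z).
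\]
Hence $\mathcal Rv_0\le hv_0$ by~\eqref{eq_trace}, and $v_k\le kh\,v_{k-1}$ on $U$. This extends~\cite[Lemma~3.3]{A} to all cells and proves everything but the last bound.

By the Markov property at time $t$, it also gives $\Esp(\delta-t)_+^k\le kh\Esp(\delta-t)_+^{k-1}$ for $k\ge2$. Take for $t$ an independent copy $\delta'$ of $\delta$ and iterate. This yields $\Esp|\delta-\delta'|^k\le\frac12k!\,h^{k-2}\Esp|\delta-\delta'|^2$, and Jensen's inequality concludes.
\end{proof}

Given the chain $(\mX_{\tau_k})$, the durations $\tau_k-\tau_{k-1}$ are independent and have the laws considered in Lemma~\ref{lem_moments}; see~\cite[Section~4 and Lemma~C.1]{A}. Build $\sX$ from this chain, and let $\tau^*$ be the time $\tau_k$ that corresponds to its last jump in $[0,T]$. The lemma gives $\Esp e^{\delta/(2h)}\le e^{\ft_{x,y}/h}$ and $\Esp e^{\tau_0/(2h)}\le2$. Therefore $\tau_0\le hL^2$ w.o.p., and
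\begin{equation}\label{eq_tail}
\Prob(\tau^*>r)\le2e^{-(r-2T)/(2h)} .
\end{equation}

\subsection{Sums of independent durations}

\begin{lemma}\label{lem_sums}
Let $a_i\in(0,h]$ be finitely many numbers with partial sums $S_k\le1/h$. Let $\xi_i$ be independent, with $\Esp|\xi_i|^k\le C^kk!\,h^{k-1}a_i$ for all $k\ge1$. Then w.o.p.
\[
\Bigl|\sum_{j<i\le k}(\xi_i-\Esp\xi_i)\Bigr|\le\tfrac12(S_k-S_j)+hL^2\qquad\text{for all }j\le k.
\]
\end{lemma}

\begin{proof}
For $\lambda=c/h$ with $c$ small, expanding the exponential gives
\begin{equation}\label{eq_mgf}
\Esp e^{\pm\lambda(\xi_i-\Esp\xi_i)}\le e^{\lambda a_i/2}.
\end{equation}
For fixed $j$, the maximal inequality for supermartingales then gives the bound for all $k$, with $hL^2/3$ in place of $hL^2$, outside probability $2e^{-cL^2/3}$. Apply this to the first index at which $S$ reaches each multiple of $h$. There are at most $h^{-2}+1$ such indices. Every $j$ is preceded by one of them, say $j_0$, with $S_j-S_{j_0}<h$, and it remains to subtract two sums starting at $j_0$.
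\end{proof}

\begin{theorem}[Sakhanenko~\cite{Sak}; see {\cite[Theorem~1]{Zai}}]\label{thm_Sak}
Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\lambda\Esp[|\xi_i|^3e^{\lambda|\xi_i|}]\le\Var\xi_i$ for all $i$. They can be coupled with independent centered Gaussian variables $g_i$ of the same variances so that, for an absolute constant $c>0$,
\[
\Esp\exp\Bigl(c\lambda\max_{k\le n}\Bigl|\sum_{i\le k}(\xi_i-g_i)\Bigr|\Bigr)\le1+\lambda\Bigl(\sum_{i\le n}\Var\xi_i\Bigr)^{1/2}.
\]
\end{theorem}

The hypothesis holds with $\lambda=c/h$ whenever $\Esp|\xi_i|^k\le Ck!\,h^{k-2}\Var\xi_i$ for all $k\ge3$.

\section{Regularity estimates}\label{sec_regularity}

Let $d_*\le d$ be the length metric on $\Gamma$ with line element $\rd x/(1+|x|)$. If $d_*(x,y)\le1$, then $d(x,y)$ is comparable to $(1+|x|)\,d_*(x,y)$, with absolute constants.

\begin{lemma}\label{lem_reg}
Under Condition~\ref{cond_Lp}, the following hold.
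\begin{enumerate}[label=(\roman*)]
\item For every $q\ge1$ and $t\ge0$, $\Esp\sup_{s\le t}(1+|\mX_s|)^q\le C_qe^{C_qt}$.
\item Every segment has $d_*$-length at most $C\sqrt h$.
\item If $I=(y-r,y+r)$ lies in an edge $e$ and $r\le(1+|y|)/2$, then $m_e(I)\ge cr/(1+|y|)^2$.
\item W.o.p., $d_*(\mX_s,\mX_t)\le C\sqrt h\,L^6$ for all $s,t\le T''$ with $|s-t|\le2uL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is~\cite[Lemma~6.1]{A}. Kolmogorov's criterion bounds the $L^4(\Prob_z)$ norm of $\sup_{s\le t}d(\mX_s,z)$ by $C(1+|z|)\sqrt t$ for $t\le1$. So there is $c_1>0$ with
\begin{equation}\label{eq_exit}
\Prob_z\Bigl(\sup_{s\le c_1r^2}d_*(\mX_s,z)\ge r\Bigr)\le\tfrac12,\qquad z\in\Gamma,\quad r\le1 .
\end{equation}
In particular, the mean exit time from a $d_*$-ball of radius $r\le1$, started at its center, is at least $c_1r^2/2$. The mean exit time from a segment is at most $h$, and that from $I$ is at most $r\,m_e(I)$. This gives (ii) and (iii).

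For (iv), let $c_1r^2=2uL$. By~\eqref{eq_exit} and the strong Markov property, the probability of moving by $kr$ within a given interval of length $2uL$ is at most $2^{-k}$. Take $k=\lceil L^2\rceil$ and cover $[0,T'']$ by such intervals.
\end{proof}

\section{Chains with a perturbed clock}\label{sec_clock}

Sections~\ref{sec_clock}--\ref{sec_transport} concern a finite chain, which will be a truncation of the STMCA. Let $\Gamma'$ be a compact metric graph without self-loops, with weights $\beta^v_e\ge\beta_*$ and a finite subdivision. Let $(Y_k)$ be the sequence of distinct successive nodes visited by the Walsh Brownian motion on $\Gamma'$ with these weights, under a given initial law on the nodes. From $x$, it crosses an adjacent segment $I$ on the arm $e$ with probability $\beta_e/(|I|\kappa_x)$.

We are given numbers $\ft_{x,y}\in(0,h]$. The \emph{reference time} of step $k$ is $a_k=\ft_{Y_{k-1},Y_k}$, and $S_k=a_1+\dots+a_k$. For a segment $I=[x,y]$ and a set $B$, put
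\[
c_I=\ft_{x,y}+\ft_{y,x}\le2h,\qquad M(B)=\sum_{I\subset B}\frac{c_I}{|I|}.
\]
Thus $M$ plays the role of a speed measure. An open ball $B(x,r)$ is a \emph{star ball} if it contains no vertex, except possibly $x$.

\begin{condition}\label{cond_chain}
There are a constant $s_*\in(0,\frac12]$, a pseudometric $d_*$ on the nodes, and a number $\varepsilon>0$, which may depend on $h$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $M(\Gamma')\le e^{4L^2}$.
\item Every node $x$ has a radius $r_x\le1/h$ with $r_xM(B(x,r_x/2))\ge2s_*$. If $x$ is a vertex, $B(x,r_x)$ is a star ball.
\item W.o.p.,
\begin{equation}\label{eq_G1}
d_*(Y_j,Y_k)\le\varepsilon\quad\text{whenever } S_j\le S_k\le T'\text{ and }S_k-S_j\le uL .
\end{equation}
\end{enumerate}
\end{condition}

A \emph{clock} is a real sequence $D_0=0,D_1,\dots$, not necessarily increasing. Fix an integer $\bar k$ with $\bar k\min\ft_{x,y}\ge T'$. A path with a clock has the \emph{trajectory}
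\[
Z_t=Y_{k(t)},\qquad k(t)=\min\{k\ge0:D_{k+1}>t\}\wedge\bar k,\qquad 0\le t\le T .
\]

\begin{definition}[Marked paths]
An \emph{intensity} is a family $\nu_{x,y}\in[0,2\ft_{x,y}/h]$. Given $(Y_k)$, attach to each step $k$, independently, a Poisson number of \emph{marks} with mean $\nu_{Y_{k-1},Y_k}$. The marks are independent $\mathcal N(0,h^2)$ variables. The \emph{duration} of a step is $a_k$ plus the sum of its marks, and its \emph{weight} is $a_k$ plus the sum of their absolute values. Both add up along paths. We take for $D_k$ the duration of the first $k$ steps and denote the trajectory by $Z^\nu$.
\end{definition}

If $\xi$ is the sum of the marks of a step of intensity $\nu\le2$, or the sum of their absolute values, then $\Esp e^{|\xi|/h}-1\le C\nu$. Hence
\begin{equation}\label{eq_marks}
\Esp|\xi|^k\le Ck!\,h^k\nu,\qquad k\ge1,
\end{equation}
and Lemma~\ref{lem_sums} applies to both sums.

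\begin{theorem}[Comparison of clocks]\label{thm_clock}
Assume Condition~\ref{cond_chain}. For any two intensities $\nu,\nu'$ there is a coupling under which w.o.p.
\[
\sup_{t\le T}d_*(Z^\nu_t,Z^{\nu'}_t)\le CL^{42}\varepsilon .
\]
\end{theorem}

The coupling will be a composition of small modifications, whose effect we now bound. Call a path with a clock \emph{good} if it satisfies~\eqref{eq_G1} and
\begin{equation}\label{eq_G2}
|(D_k-D_j)-(S_k-S_j)|\le\tfrac12(S_k-S_j)+u\quad\text{whenever }S_j\le S_k\le T'.
\end{equation}
By Lemma~\ref{lem_sums}, a marked path is good w.o.p., even with $hL^2$ in place of $u$ in~\eqref{eq_G2}.

Two marked paths \emph{differ by an edit} if they can be made identical by erasing closed loops and by changing or removing marks, in such a way that the weight of the erased loops and the absolute changes of the marks total at most $Cu$.

\begin{lemma}\label{lem_edit}
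Suppose that two good paths differ by an edit, or that they have the same nodes and $|D_k-D'_k|\le Cu$ whenever $S_k\le T'$. Then $\sup_{t\le T}d_*(Z_t,Z'_t)\le2\varepsilon$.
\end{lemma}

\begin{proof}
For a good path and $t\le T$, \eqref{eq_G2} gives $S_{k(t)+1}\le2T+1$, $k(t)<\bar k$ and $|D_{k(t)}-t|\le2u$. In both cases there are indices $j,j'$ with $Y_j=Y'_{j'}$ and
\[
|S_j-S_{k(t)}|+|S_j-S'_{j'}|+|D_j-D'_{j'}|\le Cu .
\]
Indeed, take for $j$ the last index up to $k(t)$ that is not interior to an erased loop. By~\eqref{eq_G2} we have $|D_j-t|\le Cu$, so $|D'_{j'}-D'_{k'(t)}|\le Cu$. By~\eqref{eq_G2} for the second path, $|S'_{j'}-S'_{k'(t)}|\le Cu\le uL$. Now apply~\eqref{eq_G1} to each path.
\end{proof}

\section{Pieces of adjustable duration}\label{sec_pieces}

\subsection{Growing a loop}

Let $B(z,R)$ be a star ball centered at a node, and write $M=M(B(z,R))$. Let $\mathbf n$ be It\^o's measure of positive Brownian excursions, normalized by $\mathbf n(\sup>y)=1/y$. For $\lambda>0$, take on each arm $e$ a Poisson family of excursions with intensity $\lambda\beta_e\,\mathbf n(\,\cdot\,;\sup<R)$, and order them all by independent uniform labels. The nodes they visit form a finite closed path from $z$, whose law we denote by $\mathcal L_\lambda$. The reference time of this loop $\omega$ is $S(\omega)=\sum_Ic_IN_I$, where $N_I$ counts the outward crossings of $I$.

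\begin{lemma}\label{lem_loop}
Write the segments of $B(z,R)$ as $I=[a,b]$ in radial coordinates, and let $\beta_I$ be the weight of the arm of $I$. Under $\mathcal L_\lambda$ with $\lambda\le2R$,
\[
\Esp S=\lambda\sum_I\beta_I\frac{c_I}{|I|}\Bigl(1-\frac aR\Bigr)\Bigl(1-\frac bR\Bigr),\qquad \|S\|_{L^2}\le3RM .
\]
\end{lemma}

\begin{proof}
The excursions that reach $b$ have mass $1/b$. From $b$, an excursion avoids $R$ with probability $1-b/R$. It completes another upcrossing of $I$ before hitting $\{0,R\}$ with probability $q=\frac{R-b}{R-a}\cdot\frac ab$. Hence $\mathbf n(N_I;\sup<R)=(1-b/R)/(b(1-q))$, which gives the mean.

Without the restriction on the height, and given that $b$ is reached, $N_I$ is geometric with mean $b/|I|$. So $\mathbf n(N_I^2)\le2R/|I|^2$, and $\Esp N_I^2\le8R^2/|I|^2$ under $\mathcal L_\lambda$. Minkowski's inequality concludes.
\end{proof}

Adding independent excursions would increase $\lambda$, but it would occasionally add a long one. The next coupling avoids this.

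\begin{proposition}\label{prop_growth}
Suppose that $RM\le1$, $R\le\lambda\le\lambda'\le2R$ and $(\lambda'-\lambda)M\le2h$. There is a coupling of $\omega\sim\mathcal L_\lambda$ and $\omega'\sim\mathcal L_{\lambda'}$ in which $\omega'$ is obtained from $\omega$ by inserting closed loops, and w.o.p.\ $S(\omega')-S(\omega)\le ChL^6$.
\end{proposition}

\begin{proof}
\emph{Step 1: bars.} To an excursion above level $x$ with maximum $y$, associate the \emph{bar} $[x,y]$. Its children are the excursions above the future minimum, before the maximum, and those above the running minimum, after the maximum. We use Williams' decomposition (\cite[Section~XII.4]{RY}, and~\cite{AD} for this form). Given the bar, the bases $x_1\in(x,y)$ and heights $\ell\in(0,y-x_1)$ of the children form, independently on each of the two sides, a Poisson process of intensity $\rd x_1\,\rd\ell/\ell^2$. Given these, the children are independent Brownian excursions with the prescribed heights. Iterating gives a family tree of bars, whose first generation consists of the excursions from $z$.

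The upcrossings of a segment correspond bijectively to the bars that contain it. The loop is therefore the contour of a finite plane tree whose non-root vertices are the pairs (bar, segment contained in it). The parent of a pair consists of the preceding segment and the most recent ancestral bar, possibly the same one, whose base is low enough to contain that segment. Parents and planar order depend only on the bases, the sides and the labels. Thus raising tips and adding new bars inserts closed loops into the contour.

\emph{Step 2: the coupling} (compare~\cite{CFT}). For $w>0$, the map $\phi_w(r)=r/(1+wr)$ is increasing and $1$-Lipschitz on $[0,\infty)$. For fixed $r$, the image of $\rd w$ under $w\mapsto\phi_w(r)$ is $\rd\ell/\ell^2$ on $(0,r)$. We generate triples $(x,y,y')$, where $[x,y]$ is a bar of $\omega$, absent if $y=x$, and $[x,y']$ is a bar of $\omega'$.

For the first generation on the arm $e$, take Poisson points $w$ of intensity $\beta_e\,\rd w$, with uniform labels, and put
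\[
x=0,\qquad y=\lambda\phi_w(R/\lambda),\qquad y'=\lambda'\phi_w(R/\lambda').
\]
For the children of $(x,y,y')$, take on each side Poisson points $(x_1,w)$ of Lebesgue intensity on $(x,y')\times(0,\infty)$, and put
\[
y_1=x_1+\phi_w\bigl((y-x_1)_+\bigr),\qquad y_1'=x_1+\phi_w(y'-x_1).
\]
Both families of bars have the correct law. The derivative of $\lambda\phi_w(R/\lambda)$ in $\lambda$ is $wR^2/(\lambda+wR)^2\le R/(4\lambda)\le1$. By induction, every triple satisfies
\begin{equation}\label{eq_tips}
0\le y'-y\le\lambda'-\lambda .
\end{equation}
By Step 1, $\omega'$ is obtained from $\omega$ by inserting loops.

\emph{Step 3: the mean contribution of a triple.} An excursion with bar $[x,y]$ consists of two three-dimensional Bessel paths from $x$ to $y$, put back to back. For $[a,b]\subset[x,y]$, such a path goes from $b$ down to $a$ before reaching $y$ with probability $q=\frac{(y-b)(a-x)}{(y-a)(b-x)}$. It therefore makes $q/(1-q)$ downcrossings of $[a,b]$ on average. Hence the mean reference time due to a bar and its descendants is
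\[
f(x,y)=\sum_{I=[a,b]\subset[x,y]}c_I\Bigl(1+\frac{2(a-x)(y-b)}{(b-a)(y-x)}\Bigr)\le3(y-x)M .
\]
As a function of $y$, the term of $I$ jumps by $c_I$ at $y=b$ and then has derivative at most $2c_I/|I|$. All segments with $b\in(y,y']$, except possibly one, have length at most $y'-y$. By~\eqref{eq_tips}, the quantity $\gamma=f(x,y')-f(x,y)$ is thus at most $3(\lambda'-\lambda)M+2h$. Consequently
\begin{equation}\label{eq_gamma}
0\le\gamma\le\min\{8h,\;3(y'-x)M\}.
\end{equation}

\emph{Step 4: concentration.} Let $W_k$ be the conditional expectation of $S(\omega')-S(\omega)$ given the first $k$ generations. Then $W_k\to S(\omega')-S(\omega)$, and $W_0\le2h$ by Lemma~\ref{lem_loop}. Let $\ell_k$ be the largest value of $y'-x$ in generation $k$, with $\ell_0=R$.

Given the first $k$ generations, $W_{k+1}-W_k$ is the centered Poisson sum of $\gamma$ over generation $k+1$. The uncentered sum has mean at most $W_k$, and by~\eqref{eq_gamma} its terms lie in $[0,b_k]$, where $b_k=\min\{8h,3\ell_kM\}$. By Bernstein's inequality, outside probability $e^{-L^2-k}$,
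\begin{equation}\label{eq_sqrt}
\sqrt{W_{k+1}}\le\sqrt{W_k}+\sqrt{b_k(L^2+k)} .
\end{equation}
The cubed lengths of the children of a bar of length $\ell$ have expected sum $\ell^3/3$. Those of the first generation have expected sum $\lambda'R^2/2\le R^3$. Hence $\Prob(\ell_k>0.9^kR)\le3\cdot2^{-k}$, and w.o.p.\ $b_k\le3\cdot0.9^k$ for all $k>L^2$. Now sum~\eqref{eq_sqrt} over $k$. The terms with $k\le L^2$ contribute at most $C\sqrt hL^3$, and the others at most $\sqrt h$.
\end{proof}

\subsection{Where to place the loop}

\begin{lemma}\label{lem_place}
Let $hL^{16}\le s\le s_*$ and let $x$ be a node. There is a star ball $B(z,R)$, centered at a node, such that
\[
RM(B(z,R))\le2s,\qquad RM(B(z,R/2))\ge cs/L^2,
\]
and the chain started at $x$ reaches $z$ within reference time $Cs$ with probability at least $c$.
\end{lemma}

\begin{proof}
For star balls $B(x,r)$, put
\[
\Lambda(r)=\sum_{I\subset B(x,r)}\frac{c_I}{|I|}\bigl(r-d(x,I)\bigr).
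\]
View the ball as an electrical network with resistance $1/\beta_e$ per unit length on the arm $e$. The expected number of crossings of $I$ from a given endpoint, before the Walsh motion leaves the ball, is at most the conductance $\beta_e/|I|$ times the resistance between that endpoint and the boundary. This is at most $(r-d(x,I))/|I|$. So the steps completed before the exit have expected reference time at most $\Lambda(r)$. The motion leaves through any given arm with probability at least $\beta_*$. By Markov's inequality, if $\Lambda(r)\le2s$, any given node of the closed ball is reached within reference time $Cs$ with probability at least $\beta_*/2$.

The function $\Lambda$ vanishes near $0$, is nondecreasing and left-continuous, and has jumps of size at most $2h/\beta_*$. If $B(x,r_x)$ is a star ball, then $\Lambda(r_x)\ge s_*$ by (H2). So there are two possibilities. Either some star ball $B(x,r)$ with $r\le1/h$ has $s\le\Lambda(r)\le2s$, or $x$ is not a vertex and $\Lambda(r)<s$ when $r$ is the distance to the nearest vertex. In the second case the chain reaches that vertex within reference time $Cs$ with probability at least $c$, and the first case applies there. We may therefore assume the first case.

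By (H1), the segments with $r-d(x,I)\le e^{-5L^2}$ contribute less than $s/2$ to $\Lambda(r)$. The others fall into at most $CL^2$ dyadic classes $t\le r-d(x,I)<2t$. For one class, the sum of $c_I/|I|$ is at least $cs/(tL^2)$. At most $C$ of its segments are longer than $t/100$. They contribute at most $Ch/t$ and may be discarded. Decreasing $c$, we may further keep only segments of a single arm, with $d(x,I)$ in an interval of length $t/100$.

Let $y$ be the endpoint of these segments that is closest to $x$. They lie within distance $t/50$ of $y$, and $d(x,y)\le r-t$. Put $(z,R)=(y,t/10)$ if $d(x,y)\ge t/10$, and $(z,R)=(x,t/2)$ otherwise. Then $B(z,R/2)$ contains the retained segments. Moreover $B(z,R)$ is a star ball contained in $B(x,r-t/2)$, so $RM(B(z,R))\le\Lambda(r)\le2s$.
\end{proof}

\subsection{Durations in arithmetic progression}

Fix $\theta\in[h,1]$ and an intensity with $\nu_{x,y}\ge2\theta\ft_{x,y}/h$. Put
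\[
n=\lceil L^{16}\rceil,\qquad\sigma=h\sqrt n\in[uL,2uL].
\]
A \emph{Gaussian piece} is the marked path run until the end of the step that carries its $n$-th mark. The sum of its first $n$ marks is $\mathcal N(0,\sigma^2)$. This sum is independent of the deviations of these marks from their average, and of the rest of the piece. Whenever we change the sum, we shift the $n$ marks equally.

In reference time $nh/\theta$, the number of marks dominates a Poisson variable of mean $2n$. With Lemma~\ref{lem_sums}, it follows that a Gaussian piece has weight at most $Cnh/\theta$ w.o.p.

For $nh/\theta\le s\le s_*$, let $q_s=\lfloor s/(uL^3)\rfloor\ge L^6/2$, and define a probability by
\[
\pi_s(l)\propto\exp\bigl(-L^2|l-q_s/2|/q_s\bigr),\qquad l=0,\dots,q_s .
\]
Its maximum is at most $CL^2/q_s$, the ratios of its consecutive values are $1+O(L^2/q_s)$, and its first two and last two values are negligible.

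\begin{proposition}\label{prop_piece}
For every such $s$ and every starting node, there is a randomized stopping index such that the law $Q$ of the marked path up to that index has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Under $Q$, the weight is at most $CsL^3$ w.o.p.
\item $Q\ge L^{-17}\law(\omega^{(l)})$, where $l\sim\pi_s$ is independent of a random family of marked paths $\omega^{(0)},\dots,\omega^{(q_s)}$ with common endpoints. Consecutive members of the family differ by an edit, and the duration increases by exactly $u$ from each member to the next.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(z,R)$ from Lemma~\ref{lem_place}. Put $J=\lceil s/h\rceil$ and $\lambda_i=R(1+i/J)$ for $0\le i\le J$. Draw $i$ uniformly, and then a Poisson variable $N$ of mean $\lambda_i\kappa_z$. Run the chain until it has reached $z$ and returned there $N$ times, or until its reference time exceeds $2sL^3$ if that happens first. Then append a Gaussian piece and stop. Assertion (i) follows from Lemma~\ref{lem_sums}.

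The excursions of the Walsh motion from $z$ that reach another node have total mass $\kappa_z$, and those that reach distance $R$ have mass $1/R$. Given $i$, the law of $N$ excursions of the chain therefore dominates $e^{-\lambda_i/R}\mathcal L_{\lambda_i}\ge e^{-2}\mathcal L_{\lambda_i}$.

Proposition~\ref{prop_growth} applies to each pair $\lambda_i,\lambda_{i+1}$. Glue these couplings into a growing sequence of loops $\omega_0,\dots,\omega_J$. Give each step independent marks when it appears, and keep them afterwards. Let $A_i$ be the reference time of $\omega_i$ and $B_i$ its duration. By Lemmas~\ref{lem_loop} and~\ref{lem_place},
\[
\Esp[A_J-A_0]\ge cs/L^2,\qquad\|A_J\|_{L^2}\le6s .
\]
The Paley--Zygmund inequality gives $A_J-A_0\ge cs/L^2$ with probability at least $cL^{-4}$, whereas $\Prob(A_J>sL^3)\le36L^{-6}$. Now use Proposition~\ref{prop_growth}, and apply Lemma~\ref{lem_sums} to the steps in their order of appearance. We obtain an event $\mathcal G$ of probability at least $cL^{-4}$ on which:
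\begin{itemize}
\item $A_J\le sL^3$, $A_J-A_0\ge cs/L^2$, and $A_{i+1}-A_i\le ChL^6$ for all $i$;
\item for all $i<i'$, with $A=A_{i'}-A_i$, the steps added between $\omega_i$ and $\omega_{i'}$ have duration within $A/2+hL^2$ of $A$, and weight at most $C(A+hL^2)$.
\end{itemize}

On $\mathcal G$ we have $B_{i+1}-B_i\le u$ and $B_J-B_0\ge q_su$. For $0\le l\le q_s$, let $i(l)$ be the first index with $B_i\ge B_0+lu$. These indices are strictly increasing, and the overshoots $o_l=B_{i(l)}-B_0-lu$ lie in $[0,u)$. The steps added between $i(l)$ and $i(l+1)$ have duration less than $2u$, hence weight at most $Cu$.

Condition the loops on $\mathcal G$. Independently, draw a marked path to $z$ conditioned to take reference time at most $Cs$, a Gaussian piece from $z$, and a uniform variable $G$ on $[0,\sigma]$. Let $\omega^{(l)}$ be the concatenation of the path to $z$, the loop $\omega_{i(l)}$, and the Gaussian piece with its sum set to $G-o_l$. This family has the structure required in (ii).

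For every $o\in[0,u]$, the law of $G-o$ is at most $C$ times $\mathcal N(0,\sigma^2)$. The indices $i(l)$ are distinct, and the cutoff $2sL^3$ is not triggered along these paths. Hence
\[
Q\ge\frac{c\Prob(\mathcal G)}{J}\sum_{l=0}^{q_s}\law(\omega^{(l)})
\ge\frac{c\Prob(\mathcal G)\,q_s}{JL^2}\sum_{l=0}^{q_s}\pi_s(l)\,\law(\omega^{(l)}).
\]
Since $q_s/J\ge cL^{-10}$, the last factor is at least $cL^{-16}\ge L^{-17}$.
\end{proof}

\section{Transport on path space}\label{sec_transport}

By gluing, it suffices to prove Theorem~\ref{thm_clock} for $\nu'=2\ft/h$. Put $\nu^\theta=(1-\theta)\nu+\theta\nu'$, so that $\nu^\theta\ge2\theta\ft/h$. Let $\Prob_\theta$ be the corresponding law of the marked path, and $\mu_\theta$ the law of its trajectory. We first represent the derivative of $\mu_\theta$ by edits that rarely affect any given time.

\begin{proposition}\label{prop_flux}
For every $\theta\in[h,1]$ there is a finite measure $\mathcal J_\theta$ on pairs of distinct trajectories such that:
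\begin{enumerate}[label=(\roman*)]
\item $\frac{\rd}{\rd\theta}\mu_\theta(F)-\int(F(z')-F(z))\,\mathcal J_\theta(\rd z,\rd z')$ is negligible, uniformly over measurable $F$ with $|F|\le1$;
\item $\sup_{t\le T}d_*(z_t,z'_t)\le2\varepsilon$ for $\mathcal J_\theta$-almost every pair;
\item for every interval $I\subset[0,T]$ of length at most $u$,
\[
\mathcal J_\theta\bigl(\rd z;\ z'|_I\ne z|_I\bigr)\le CL^{41}\theta^{-1}\mu_\theta(\rd z).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop_flux}}

We construct $\mathcal J_\theta$ on pairs of marked paths, called \emph{moves}, and project it at the end. We regard $F$ as a function of the marked path.

\emph{Step 1: the derivative.} The trajectory depends only on the first $\bar k$ steps, whose numbers of marks follow a finite mixture of products of Poisson laws. Hence $\theta\mapsto\mu_\theta$ is twice continuously differentiable in total variation. Put
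\[
\dot\nu_k=(\nu'-\nu)_{Y_{k-1},Y_k}\in[0,2a_k/h],\qquad t_k=\max_{i<k}D_i .
\]
Let $\omega^{k,\xi}$ be the path $\omega$ with an additional independent mark $\xi\sim\mathcal N(0,h^2)$ on step $k$. This mark has no effect if $t_k>T$. Differentiating the Poisson weights gives
\begin{equation}\label{eq_Russo}
\frac{\rd}{\rd\theta}\mu_\theta(F)=\sum_{k\le\bar k}\Esp_\theta\Bigl[\dot\nu_k\indic{t_k\le T}\bigl(F(\omega^{k,\xi})-F(\omega)\bigr)\Bigr].
\end{equation}
Let $\Xi=\sum_{k\le\bar k}\dot\nu_k\indic{t_k\le T}\le2(S_{k(T)}+h)/h$. By~\eqref{eq_mgf}, $\Prob_\theta(S_{k(T)}\ge r)\le e^{-c(r-2T)/h}$ for $r\ge2T$. So
\begin{equation}\label{eq_Xi}
\Esp_\theta\Xi^2\le Ch^{-2}.
\end{equation}
The factor $\dot\nu_k\indic{t_k\le T}$ is determined by the first $k$ steps. In Steps 2 and 3 we fix $k$ and condition on these steps. By~\eqref{eq_Xi}, errors that are negligible under this conditioning remain negligible after multiplication by that factor and summation over $k$.

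\emph{Step 2: coordinates for the future.} Let $s_j=2^{j-1}nh/\theta$ for $j\ge1$. Let $K\ge0$ be the number of indices $j$ with $s_j\le s_*$, so that $K\le CL$. Write $q_j$ and $\pi_j$ for $q_{s_j}$ and $\pi_{s_j}$.

Generate the path after step $k$ as follows. Begin with a Gaussian piece, called piece $0$, and let $g$ be its sum. For $j=1,\dots,K$ in turn, append pieces with the law $Q$ of Proposition~\ref{prop_piece} for $s=s_j$, each started at the current node. Draw each of them from the component in part (ii) with probability $L^{-17}$, and from the normalized remainder otherwise. The first one drawn from that component is called piece $j$. Let $l_j$ be its index in its family, and pass to $j+1$. After piece $K$, let the marked chain run forever.

By the strong Markov property, the resulting path has the correct law. The endpoints of the pieces do not depend on $g$ or on $l=(l_1,\dots,l_K)$. Given all the other random choices, which we call the background, the path is therefore a function $\omega(g,l)$, and $(g,l)$ has density
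\[
P(g,l)=\varphi(g)\prod_{j=1}^K\pi_j(l_j),
\]
where $\varphi$ is the density of $\mathcal N(0,\sigma^2)$. Put $\Phi(g,l)=F(\omega(g,l))$, and extend it by zero to all $l\in\mathbb Z^K$.

W.o.p., each level needs at most $L^{19}$ attempts. Hence w.o.p., for all $0\le j\le K$,
\begin{equation}\label{eq_window}
\text{the steps after $k$, up to the end of piece $j$, have weight at most } s_{j\vee1}L^{23}.
\end{equation}

\emph{Step 3: the moves.} Write
\begin{equation}\label{eq_split}
F(\omega^{k,\xi})-F(\omega)=\bigl[F(\omega(g,l)^{k,\xi})-\Phi(g+\xi,l)\bigr]+\bigl[\Phi(g+\xi,l)-\Phi(g,l)\bigr].
\end{equation}
The first bracket is represented by the move from $\omega(g+\xi,l)$ to $\omega(g,l)^{k,\xi}$. At a negligible cost, we keep it only when $|\xi|\le hL$ and $|g+\xi|\le\sigma L$. It is then an edit that preserves the total duration up to the end of piece $0$. By Lemma~\ref{lem_gauss}, the coordinates of its starting point have density at most $CP$. We call it a \emph{transfer}.

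For the second bracket, let $\sT_0$ be the operator that shifts the argument $g$ to $g+u$. For $1\le j\le K$ let $\sT_j$ shift $l_j$ to $l_j+1$, and let $\sT_{K+1}$ be the identity. Put $\sA_j=\sT_j+\sT_j^{-1}-2$. Then $\sA_{K+1}=0$ and
\begin{equation}\label{eq_telescope}
\sA_j-\sA_{j+1}=(\sT_{j+1}-\sT_j^{-1})(\sT_j\sT_{j+1}^{-1}-1).
\end{equation}
Take $\psi$ from Lemma~\ref{lem_gauss} and put $\Psi=\psi(g)\prod_j\pi_j(l_j)$. Let $\langle\cdot,\cdot\rangle$ denote integration in $g$ and summation in $l$. Given the background, the expectation of the second bracket equals, up to a negligible error,
\begin{equation}\label{eq_parts}
\langle\Psi,\sA_0\Phi\rangle=\sum_{j=0}^K\bigl\langle\Psi_j,\ \sT_j\sT_{j+1}^{-1}\Phi-\Phi\bigr\rangle,\qquad
\Psi_j=\sT_{j+1}^{-1}\Psi-\sT_j\Psi .
\end{equation}
Discard the points at which some $l_i$ lies outside $\{1,\dots,q_i-1\}$. Their $|\Psi_j|$-mass is negligible. At the remaining points, Lemma~\ref{lem_gauss} and the ratio bound for $\pi_j$ give
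\begin{equation}\label{eq_w}
|\Psi_j|\le Cw_jP,\qquad w_0=L^2,\qquad w_j=\frac{L^4}{q_j}\le\frac{2hL^{14}}{s_j}\quad(1\le j\le K).
\end{equation}

The $j$-th term of~\eqref{eq_parts} is represented by moves of mass $|\Psi_j|$ between a point and its shift under $\sT_j\sT_{j+1}^{-1}$. They are directed towards the shift where $\Psi_j>0$, and away from it where $\Psi_j<0$. We say that they have \emph{type $j$}. The values of $P$ at the two ends are comparable, so both ends have density at most $Cw_jP$.

A move of type $j$ is an edit. For $j<K$ it lengthens one of the pieces $j$, $j+1$ by $u$ and shortens the other by $u$, so it preserves the total duration up to the end of piece $j+1$. None of the moves depends on $F$.

\emph{Step 4: definition of $\mathcal J_\theta$.} Discard the moves for which~\eqref{eq_window} fails at either end. By the density bounds above, their mass is negligible. Average the remaining moves over the background, multiply by $\dot\nu_k\indic{t_k\le T}$, average over the first $k$ steps, and sum over $k$. The starting points of the moves of type $j$ that come from step $k$ are then distributed according to a measure bounded by
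\begin{equation}\label{eq_start}
Cw_j\,\dot\nu_k\indic{t_k\le T}\Prob_\theta(\rd\omega).
\end{equation}
The same bound holds for their end points and, with $j=0$, for the starting points of transfers.

Next discard the moves with an end that is not good. The end point $\omega^{k,\xi}$ of a transfer is good as soon as $\omega$ satisfies~\eqref{eq_G1}, and~\eqref{eq_G2} with $hL^2$ in place of $u$. So the discarded mass is at most $CL^3\Esp_\theta[\Xi;\mathcal B]$ for an event $\mathcal B$ of negligible probability. By~\eqref{eq_Xi}, this is negligible.

Let $\mathcal J_\theta$ be the image of the remaining moves on pairs of trajectories, with the diagonal removed. Assertion (i) follows from~\eqref{eq_Russo}, \eqref{eq_split} and~\eqref{eq_parts}, and (ii) follows from Lemma~\ref{lem_edit}.

\emph{Step 5: the rate at a given time.} Count transfers among the moves of type $0$, and put $\Delta_j=s_{j+1}L^{23}$. We claim that a move of type $j$ from step $k$ changes the trajectory only on $[t_k,t_k+2\Delta_j]$.

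Before time $t_k$, the trajectory is determined by the steps before $k$. If $j=K$, the claim follows because $\Delta_K>s_*L^{23}>T$. Otherwise, step $k$ has duration at most $2u$, and by~\eqref{eq_window} both clocks stay below $t_k+2\Delta_j$ until the end of the modified part. From there on, the two paths have the same nodes and the same clock values. This proves the claim.

On a good path, $t_k\le T$ implies $t_k-u\le D_{k-1}\le t_k$. By~\eqref{eq_G2}, the steps with $t_k\le T$ and with $t_k$ in a given interval of length $3\Delta_j$ therefore have total reference time at most $C\Delta_j$. Since $\dot\nu_k\le2a_k/h$, \eqref{eq_start} and~\eqref{eq_w} bound the density in (iii) by
\[
C\sum_{j=0}^K\frac{w_j\Delta_j}{h}\le C\Bigl(\frac{L^{41}}\theta+KL^{37}\Bigr)\le\frac{CL^{41}}{\theta}.
\]
This proves Proposition~\ref{prop_flux}.\qed

\subsection{Proof of Theorem~\ref{thm_clock}}

To pass from $\theta=0$ to $\theta=h$, add independent marks with intensity $h(\nu'-\nu)\le2\ft$. W.o.p., at most $L^2$ marks are added up to reference time $T'$, each of size at most $hL$. Lemma~\ref{lem_edit} then couples $\mu_0$ and $\mu_h$ within $2\varepsilon$ w.o.p.

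For $\theta\ge h$, write $\mathcal J_\theta(\rd z,\rd z')=\mu_\theta(\rd z)\mathcal K_\theta(z,\rd z')$. Cover $[0,T]$ by $O(1/u)$ intervals of length at most $u$. By Proposition~\ref{prop_flux}, we may choose the kernel so that, for every $z$, it charges only trajectories within $2\varepsilon$ of $z$, and gives mass at most $CL^{41}/\theta$ to those that differ from $z$ on any one of these intervals. In particular, its total mass is bounded.

Divide $[h,1]$ into steps of a small length $\eta$. Consider the Markov chain on trajectories that starts from $\mu_h$ and, at stage $\theta$, jumps according to $\eta\mathcal K_\theta$ and otherwise stays put. By Proposition~\ref{prop_flux}(i), this transition maps $\mu_\theta$ to within $\eta(\epsilon_h+O_h(\eta))$ of $\mu_{\theta+\eta}$ in total variation. Here $\epsilon_h$ is negligible, and the constant in $O_h$ depends on the finite chain but not on $\eta$ or $\theta$. Markov kernels contract total variation. For $\eta$ small enough, the final state can therefore be coupled with a sample of $\mu_1$ so that they coincide w.o.p.

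The number of jumps that alter a given interval is dominated by a sum of independent Bernoulli variables, with total mean at most $CL^{41}\int_h^1\rd\theta/\theta=CL^{42}$. By Chernoff's bound, this number is w.o.p.\ at most $CL^{42}$ for all the intervals at once. Each jump moves the trajectory by at most $2\varepsilon$, which proves the theorem.\qed

\section{Convergence}\label{sec_proof}

\subsection{Truncation of the graph}

We return to the diffusion $\mX$ and put $\zeta=e^{-L^2}$. An \emph{end} is a natural boundary, finite or infinite, or a point of $\mA$. Near each end $e$, use an edge coordinate in $[c_e,l_e)$ that increases towards it. The points $c_e$ are fixed so that these intervals are disjoint and contain neither $x_0$ nor a vertex. Put
\[
y_e=\sup\{y<l_e:m_e((c_e,y))\le\zeta^{-3}\},\qquad b_e=\min\{y_e+\zeta,\ l_e,\ 1/h\}.
\]
Then $b_e\to l_e$ as $h\to0$. The \emph{cut point} $z_e$ is the first node with coordinate at least $b_e-2\zeta$. It exists by admissibility.

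\begin{lemma}\label{lem_trap}
W.o.p., if $\mX$ reaches a cut point before time $T''$, it remains within distance $2\sqrt h$ of that point until time $T''$.
\end{lemma}

\begin{proof}
If $b_e=1/h$, then w.o.p.\ $z_e$ is not reached, by Lemma~\ref{lem_reg}(i). Suppose next that $b_e=y_e+\zeta<l_e$. Let $H$ be the hitting time of $b_e$, and $f(y)=\Esp_ye^{-H}$. On $[c_e,b_e]$ the function $f$ is nondecreasing and solves $f''=2f\,m_e$. Since $m_e((c_e,y_e])\ge\zeta^{-3}$,
\[
1=f(b_e)\ge2f(c_e)\int_{(c_e,b_e)}(b_e-y)\,m_e(\rd y)\ge2f(c_e)\,\zeta^{-2}.
\]
So w.o.p.\ $b_e$ is not reached before $T''$. Finally, if $b_e=l_e$, then $b_e$ is inaccessible or absorbing.

In the last two cases we may thus assume that $b_e-2\zeta\le z_e\le b_e$. From $z_e$, the probability of reaching $b_e-\sqrt h$ before $b_e$ is then at most $2\zeta/\sqrt h$, which is negligible.
\end{proof}

Form $\Gamma'$ by removing what lies beyond each cut point and prolonging the edge by one new segment of length $\zeta$, which ends at a new vertex of degree one. Both crossings of the new segment get $\ft=h$. The step from $z_e$ back across the preceding segment $I$ gets $\ft=h\wedge|I|$. All other steps keep their transition times. We extend $d_*$ and $|\cdot|$ by identifying the new vertex with $z_e$.

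Let $(Y_k)$ be the chain on $\Gamma'$, started from the law of $\mX_{\tau_0}$. Given this chain, let $\delta_k$ be independent durations. For a step that kept its transition time, $\delta_k$ has the law in Lemma~\ref{lem_moments}; for the other steps, $\delta_k=a_k$. Let $N$ be the first index at which $Y$ is at a cut point. We may arrange that $Y_k=\mX_{\tau_k}$ and $\delta_k=\tau_k-\tau_{k-1}$ for $k\le N$.

\begin{lemma}\label{lem_model}
This chain satisfies Condition~\ref{cond_chain} with $\varepsilon=C\sqrt hL^6$. Moreover, w.o.p.\ it stays within distance $\sqrt h$ of $Y_N$ from step $N$ until reference time $T'$.
\end{lemma}

\begin{proof}
Let $x$ be a retained node other than a cut point. Computing the mean exit time from $U_x$ in two ways gives
\begin{equation}\label{eq_tent}
\sum_{I=[x,y]}\beta_I\frac{\ft_{x,y}}{|I|}=\int_{U_x}\chi_x\,\rd\fm .
\end{equation}

\emph{(H1).} Each point belongs to at most two cells, and the part of $\Gamma$ before the points $y_e$ has speed mass at most $C\zeta^{-3}$. Among the cells in~\eqref{eq_tent}, only that of the predecessor $x$ of $z_e$ can contain points $w\ge y_e$. For these, $w-x\ge\zeta$, so $\zeta\chi_x(w)\le G(w,w)$ by~\eqref{eq_Green}. By~\eqref{eq_trace} they contribute at most $h/\zeta$. The modified steps contribute at most $1+2h/\zeta$ per end. Hence $M(\Gamma')\le C\zeta^{-3}\le e^{4L^2}$.

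\emph{(H2).} Take $r_x=r_0(1+|x|)$ with a small constant $r_0$. By Lemma~\ref{lem_reg}(ii), $|x|\le2/h$ on $\Gamma'$, so $r_x\le1/h$. The balls centered at vertices are star balls. The ball $B(x,r_x/2)$ contains an interval of length $r_x/4$ inside the retained part of an edge, and the segments meeting this interval have length at most $C\sqrt h\,(1+|x|)$. Sum~\eqref{eq_tent} over the nodes whose cells lie in the interval. Their tent functions add up to $1$ on its middle half. Lemma~\ref{lem_reg}(iii) now gives $r_xM(B(x,r_x/2))\ge cr_0^2$.

\emph{(H3).} From $z_e$, the probability of moving a distance $\sqrt h$ before visiting the new vertex is at most $\zeta/\sqrt h$. Each such visit takes reference time at least $h$, which proves the last assertion of the lemma. For $j\le k\le N$ with $S_k\le T'$ and $S_k-S_j\le uL$, Lemmas~\ref{lem_moments} and~\ref{lem_sums} give w.o.p.\ $\tau_k\le T''$ and $\tau_k-\tau_j\le2uL$. Lemma~\ref{lem_reg}(iv) concludes.
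\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

Let $Z^{\rm d}$ be the trajectory of $(Y_k)$ with the clock $D_k=\delta_1+\dots+\delta_k$. Let $Z^0$ be its trajectory with the clock $S_k$, which corresponds to the intensity zero. Both paths are good w.o.p. We couple successively
\[
\mX,\qquad Z^{\rm d},\qquad Z^\nu,\qquad Z^0,\qquad\sX,
\]
where $\nu$ is the intensity given by $h^2\nu_{x,y}=\Var(\delta_k\mid Y_{k-1}=x,Y_k=y)$. Lemma~\ref{lem_moments} shows that $\nu\le2\ft/h$. The bounds below concern $d_*$, are uniform on $[0,T]$, and hold w.o.p.

\emph{From $\mX$ to $Z^{\rm d}$.} If $k(t)<N$, then $Z^{\rm d}_t=\mX_{\tau_{k(t)}}$ and $|\tau_{k(t)}-t|\le\tau_0+2u\le3u$. Otherwise $\tau_N\le t+\tau_0$, and Lemmas~\ref{lem_trap} and~\ref{lem_model} keep both processes near $Y_N$. In either case, Lemma~\ref{lem_reg}(iv) bounds the distance by $C\varepsilon$.

\emph{From $Z^{\rm d}$ to $Z^\nu$.} Condition on the chain up to reference time $T'$. The variables $\delta_k-a_k$ and the sums of the marks have the same variances, whose total is at most $2hT'$. By Lemma~\ref{lem_moments} and~\eqref{eq_marks}, Theorem~\ref{thm_Sak} applies to both sequences with $\lambda=c/h$. Couple them with the same Gaussian variables. The two clocks then differ by at most $hL^2$, and Lemma~\ref{lem_edit} bounds the distance by $2\varepsilon$.

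\emph{From $Z^\nu$ to $Z^0$.} Theorem~\ref{thm_clock} gives the bound $CL^{42}\varepsilon$.

\emph{From $Z^0$ to $\sX$.} Build $\sX$ from $(\mX_{\tau_k})$. The two processes agree until time $S_N$. Afterwards, $\sX$ takes values that $\mX$ takes during $[\tau_N,\tau^*]$, and $\tau^*\le T''$ by~\eqref{eq_tail}. Lemmas~\ref{lem_trap} and~\ref{lem_model} bound the distance by $3\sqrt h$.

Gluing these four couplings along the trajectories, we obtain a coupling under which w.o.p.
\begin{equation}\label{eq_strong}
\sup_{t\le T}d_*(\mX_t,\sX_t)\le C\sqrt h\,L^{48}.
\end{equation}
On this event,
\[
\sup_{t\le T}d(\mX_t,\sX_t)\le C\sqrt h\,L^{48}\Bigl(1+\sup_{t\le T}|\mX_t|\Bigr).
\]
On its complement, we use $d(x,y)\le C+|x|+|y|$. By Lemma~\ref{lem_reg}(i), \eqref{eq_tail} and the Cauchy--Schwarz inequality, for every $q\ge1$ and small $h$,
\[
\Esp\sup_{t\le T}|\sX_t|^q\le\sum_{r\ge1}\Prob(\tau^*\ge r-1)^{1/2}\bigl(C_{2q}e^{C_{2q}r}\bigr)^{1/2},
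\]
which is bounded uniformly in $\Delta$. Take $q=2p$ and apply the Cauchy--Schwarz inequality again. The complement of~\eqref{eq_strong} then contributes a negligible amount to the $L^p$ norm, and~\eqref{eq_main} follows.\qed

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
(i) The points that $\mX$ visits before time $T$ with positive probability include an interval of some edge $e$. By Lebesgue's differentiation theorem, one of them, say $y$, satisfies $m_e((y-r,y+r))\le C_1r$ for some $C_1$ and all small $r$.

Put $r=\sqrt{h/(8C_1)}$. Add the nodes $y\pm r$ and $y\pm2r$, which does not increase either thinness, and remove all nodes in $(y-r,y+r)$. Only the cells of $y\pm r$ are enlarged. They lie in $(y-2r,y+2r)$, so their thinness is at most $8C_1r^2=h$. The new STMCA always stays at distance at least $r$ from $y$. Under any coupling, the error is therefore at least $r$ whenever $\mX$ visits $y$ before time $T$.

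(ii) This is the classical argument based on long increments~\cite{ER}. The STMCA is the simple random walk with steps $\pm\delta$ at the times $\delta^2\mathbb N$. Let $k=\lfloor\frac18\log(1/\delta)\rfloor$, and take $\lfloor T/(k\delta^2)\rfloor$ consecutive intervals of length $k\delta^2$. Over each of them, the walk moves by at most $k\delta$. The Brownian increments over these intervals are independent, and each exceeds $2k\delta$ with probability at least $e^{-3k}\ge\delta^{3/8}$ for small $\delta$. With probability tending to one, at least one of them does so. The error at an endpoint of that interval is then at least $k\delta/2$.
\end{proof}

\section{Conclusion}

For NSE diffusions satisfying the growth condition, the STMCA converges in every path-space Wasserstein distance with every exponent below $\frac12$ in the thinness, and this range cannot be enlarged. The earlier threshold $\frac14\wedge\frac1p$ and the symmetry assumption came from the method of proof, so the scheme itself needs no modification.

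We have not determined the logarithmic correction. The smallest power of $\log(1/h)$ that is valid in~\eqref{eq_main} for all diffusions lies between $1$ and $48$, and we made no attempt to optimize the upper value. Whether the Brownian order $h^{1/2}\log(1/h)$ holds for every speed measure remains open.

\end{document}
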